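\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{The hyperbolic geometric flow on the plane:\\ global existence from a closed formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kong, Liu and Xu proved that the hyperbolic geometric flow starting from a metric $u_0(x)(dx^2+dy^2)$ exists for all positive time when the initial velocity is large enough. We give a short proof which writes the solution down. In characteristic coordinates the square root of the conformal factor is given by d'Alembert's formula, and time is an explicit integral. The hypothesis on the velocity makes this integral monotone in each variable, so the coordinates are global. The construction needs no local existence theorem, continuation argument or maximum principle. Their theorem on the boundedness and decay of the scalar curvature then follows from one linear ordinary differential equation. The same equation shows that the optimal decay exponent is $7/4$.
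\end{abstract}

\section{Introduction}

Let $\mathscr{M}$ be a surface carrying a family of Riemannian metrics $g_{ij}(t)$, with Ricci tensor $R_{ij}$ and scalar curvature $R$. The family is a \textit{hyperbolic geometric flow} if
\begin{equation}\label{flow}
\frac{\partial^2 g_{ij}}{\partial t^2}=-2R_{ij}.
\end{equation}
This wave analogue of the Ricci flow is due to Kong and Liu \cite{kl}. Kong, Liu and Xu \cite{klx} studied it on $\mathscr{M}=\mathbb{R}^2$ with the initial data
\begin{equation}\label{data}
t=0:\quad g_{ij}=u_0(x)\delta_{ij},\quad \frac{\partial g_{ij}}{\partial t}=u_1(x)\delta_{ij},
\end{equation}
where $u_0$ and $u_1$ are smooth and, for some constant $m$,
\begin{equation}\label{hyp}
u_0(x)\geqslant m>0,\qquad u_1(x)\geqslant\frac{|u_0'(x)|}{\sqrt{u_0(x)}},\qquad\forall\;x\in\mathbb{R}.
\end{equation}
Our purpose is to give an elementary proof of their main result, in the following form.

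\begin{Theorem}
Under the assumption \eqref{hyp}, the Cauchy problem \eqref{flow}--\eqref{data} has a smooth solution on $[0,\infty)\times\mathbb{R}^2$ of the form
\[
g_{ij}=u(t,x)\delta_{ij}.
\]
Every smooth solution on a slab $[0,T)\times\mathbb{R}^2$, of whatever form, coincides with it there. $\quad\square$
\end{Theorem}

Theorem 1.1 of \cite{klx} also requires $\|u_0\|_{C^2}$ and $\|u_1\|_{C^1}$ to be finite. We need these bounds only for the curvature.

\begin{Theorem}
Assume \eqref{hyp}, and let $\|u_0\|_{C^2}$ and $\|u_1\|_{C^1}$ be finite.

{\rm (I)} There is a constant $k$, depending only on $m$ and these two norms, such that $|R|\leqslant k$ on $[0,\infty)\times\mathbb{R}$.

{\rm (II)} If moreover $u_1\geqslant\varepsilon$ for a constant $\varepsilon>0$, then $|R|\leqslant\tilde k/(1+t)$ on $[0,\infty)\times\mathbb{R}$, where $\tilde k$ depends in addition on $\varepsilon$. $\quad\square$
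\end{Theorem}

This contains Theorem 1.2 of \cite{klx}, whose second part assumes the stronger condition
\begin{equation}\label{strict}
u_1(x)\geqslant\frac{|u_0'(x)|}{\sqrt{u_0(x)}}+\varepsilon,\qquad\forall\;x\in\mathbb{R},
\end{equation}
and gives the rate $(1+t)^{-\gamma}$ for some $\gamma\in(1/2,2]$ depending on the data. With little extra work we can find the best exponent valid for all such data.

\begin{Theorem}
Under the assumptions of Theorem 1.2 and \eqref{strict}, we have $|R|\leqslant\tilde k(1+t)^{-7/4}$, with $\tilde k$ depending on the same quantities as above. The exponent $7/4$ cannot be increased. $\quad\square$
\end{Theorem}

\begin{Remark}
{\rm Theorem 1.1 of \cite{klx} is printed with ``$t\in\mathbb{R}$''. Its proof treats $t\geqslant0$, and the statement has to be read that way: for $u_0=u_1=1$ the solution is $(1+t)\delta_{ij}$, which degenerates at $t=-1$. The dependence of $k$ on $m$ is recorded in \cite{klx} in the proof, though not in the statement. It is unavoidable, since $R(0,x)=-u_0''/u_0^2$ at a critical point of $u_0$. The blowup theorem of \cite{klx} concerns data violating \eqref{hyp} and is not considered here.} $\quad\square$
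\end{Remark}

The existence proof in \cite{klx} starts from the local theory of quasilinear hyperbolic systems. It continues the local solution by means of \textit{a priori} estimates on $\ln u$ and its first and second derivatives, the last of which rest on Kong's maximum principle \cite{k}. Liu and Zhang \cite{lz} later obtained a necessary and sufficient condition for global existence. In the language of conservation laws, \eqref{hyp} says that both Riemann invariants are initially nondecreasing, which is a classical situation (see Lax \cite{lax} and Johnson \cite{j}). Lax's Riccati equations shorten the estimates, but that route still rests on local existence and continuation. The proof below dispenses with both. It checks a formula by differentiating under the integral sign.

The formula comes from Riemann's hodograph method. Labelling a point by the feet of its two characteristics is a well-known device (see Ludford \cite{lu} and Kong \cite{k2}). The closest work is that of Senashov and Yakhno \cite{sy} and of Shiryaeva and Zhukov \cite{sz}, who obtain implicit, possibly multivalued, solutions of $2\times2$ systems by integrating a Riemann function over the initial line. Our formula \eqref{t} is of the type \cite[(4.10)]{sz}. Its kernel is, up to normalization, the classical Riemann function of an Euler--Poisson--Darboux equation (see Copson \cite{c}), written as an average of separated solutions in the manner of Laplace's integral for Legendre functions. Our contribution to Theorem 1.1 is the observation that in this form the kernel is visibly monotone, and that under \eqref{hyp} this makes the implicit solution single-valued and global. No result of the works cited is used in our proofs.

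Sections 2, 3 and 4 prove Theorems 1.1, 1.2 and 1.3, in that order.

\section{A closed formula for the flow --- Proof of Theorem 1.1}

In dimension two $2R_{ij}=Rg_{ij}$, and the metric $u\delta_{ij}$ has $R=-u^{-1}\triangle\ln u$. For existence we therefore need a positive solution of
\begin{equation}\label{wave}
u_{tt}=(\ln u)_{xx},\qquad u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x).
\end{equation}
We shall define $u$, $t$ and $x$ as functions on the half-plane $H=\{(\alpha,\beta):\alpha\geqslant\beta\}$.

Put
\[
\rho_0=\sqrt{u_0},\qquad a=\frac14\Big(u_1+\frac{u_0'}{\sqrt{u_0}}\Big),\qquad b=\frac14\Big(u_1-\frac{u_0'}{\sqrt{u_0}}\Big).
\]
The hypothesis on $u_1$ says exactly that $a,b\geqslant0$. For $\beta\leqslant s\leqslant\alpha$ let
\begin{equation}\label{rho}
U=\int_s^\alpha a\geqslant0,\qquad V=\int_\beta^s b\geqslant0,\qquad \rho=\rho_0(s)+U+V\geqslant\sqrt m.
\end{equation}
Since $\rho_0'=a-b$, the sum $\rho$ does not depend on $s$. It is a smooth function on $H$ with $\rho_\alpha=a(\alpha)$ and $\rho_\beta=-b(\beta)$. The solution will be $u=\rho^2$.

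To define $t$ we use the kernel
\[
K(r,U,V)=\frac1{2\pi}\int_0^{2\pi}\sqrt{r+wU}\,\sqrt{r+\bar wV}\;d\theta,\qquad w=1-e^{i\theta},
\]
where $r>0$, $U,V\geqslant0$, and the square roots are principal. Both radicands have positive real part, so $K$ is smooth. The substitution $\theta\mapsto-\theta$ shows that $K$ is real and symmetric in $U,V$.

\begin{Lemma}
The kernel satisfies

{\rm (i)} $2(r+U+V)K_{UV}=K_U+K_V$;

{\rm (ii)} $K(r,U,0)=\sqrt{r(r+U)}$;

{\rm (iii)} $K_U\geqslant0$ and $K_V\geqslant0$. $\quad\square$
\end{Lemma}

\noindent\textbf{Proof.} Write $L=r+wU$, $N=r+\bar wV$ and $h=\sqrt L\sqrt N$. Since $w+\bar w=|w|^2$,
\[
h_U+h_V=\frac{wN+\bar wL}{2h}=\frac{|w|^2(r+U+V)}{2h},\qquad h_{UV}=\frac{|w|^2}{4h}.
\]
This gives (i). Part (ii) is the mean value property of $\zeta\mapsto\sqrt{r+U-U\zeta}$, which is holomorphic near the closed unit disc. For (iii), let $w\neq0$. Both $\arg L$ and $-\arg N$ lie between $0$ and $\arg w$. Hence so does
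\[
\arg h_U=\arg w-\tfrac12\arg L+\tfrac12\arg N.
\]
As $|\arg w|<\pi/2$, we get $\operatorname{Re}h_U\geqslant0$. Thus $K_U\geqslant0$, and $K_V\geqslant0$ by symmetry. $\quad\blacksquare$

\vskip 3mm

With $U$ and $V$ as in \eqref{rho}, define
\begin{equation}\label{t}
t(\alpha,\beta)=\frac12\int_\beta^\alpha K\big(\rho_0(s),U,V\big)\,ds.
\end{equation}
Abbreviate $a=a(\alpha)$ and $b=b(\beta)$. By (ii), (iii) and the symmetry of $K$,
\begin{equation}\label{dt}
\begin{aligned}
2t_\alpha&=\sqrt{\rho_0(\alpha)\rho}+a\int_\beta^\alpha K_U\,ds\;\geqslant\sqrt m,\\
-2t_\beta&=\sqrt{\rho_0(\beta)\rho}+b\int_\beta^\alpha K_V\,ds\;\geqslant\sqrt m.
\end{aligned}
\end{equation}
Differentiate the first line in $\beta$. At $s=\beta$ we have $2\rho K_U=\sqrt{\rho_0(\beta)\rho}$ by (ii), so (i) gives
\[
4\rho\,t_{\alpha\beta}=-b\sqrt{\rho_0(\alpha)\rho}-a\sqrt{\rho_0(\beta)\rho}-ab\int_\beta^\alpha(K_U+K_V)\,ds
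=2\rho_\beta t_\alpha+2\rho_\alpha t_\beta.
\]
In other words, $(t_\alpha/\rho)_\beta=(-t_\beta/\rho)_\alpha$. Hence there is a smooth function $x$ on $H$ with
\begin{equation}\label{x}
x_\alpha=t_\alpha/\rho>0,\qquad x_\beta=-t_\beta/\rho>0,\qquad x(0,0)=0.
\end{equation}

\begin{Lemma}
The map $(\alpha,\beta)\mapsto(t,x)$ is a diffeomorphism of $H$ onto $[0,\infty)\times\mathbb{R}$, and it sends $(s,s)$ to $(0,s)$. $\quad\square$
\end{Lemma}

\noindent\textbf{Proof.} On the diagonal $t=0$ and $x_\alpha=x_\beta=\frac12$, so $x(s,s)=s$. Since $x$ increases in each variable, $\beta\leqslant x\leqslant\alpha$ on $H$.

Fix $x_0\in\mathbb{R}$. On each line $\alpha-\beta=\sigma\geqslant0$, the function $x$ increases from $-\infty$ to $\infty$ with positive derivative. It therefore equals $x_0$ at exactly one point $(\alpha(\sigma),\beta(\sigma))$, which depends smoothly on $\sigma$. From $\alpha'-\beta'=1$ and $x_\alpha\alpha'+x_\beta\beta'=0$ we get $\alpha'>0>\beta'$, and then $dt/d\sigma\geqslant\sqrt m/2$ by \eqref{dt}. So $t$ maps the level set $\{x=x_0\}$ bijectively onto $[0,\infty)$. Finally, the Jacobian $t_\alpha x_\beta-t_\beta x_\alpha$ is positive. $\quad\blacksquare$

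\vskip 3mm

\noindent\textbf{Proof of Theorem 1.1.} \textit{Existence.} By Lemma 2.2, $u=\rho^2\geqslant m$ is a smooth function of $(t,x)\in[0,\infty)\times\mathbb{R}$ with $u(0,x)=u_0(x)$. By \eqref{x},
\begin{equation}\label{D}
\partial_\alpha=t_\alpha D_+,\qquad\partial_\beta=t_\beta D_-,\qquad\text{where}\quad D_\pm=\partial_t\pm u^{-1/2}\partial_x.
\end{equation}
Consequently
\[
u_t\,dx+(\ln u)_x\,dt=\frac{u_\alpha}{\rho}\,d\alpha-\frac{u_\beta}{\rho}\,d\beta=2a(\alpha)\,d\alpha+2b(\beta)\,d\beta.
\]
The form on the right is closed, so $u_{tt}=(\ln u)_{xx}$. Restricting both sides to the diagonal gives $u_t(0,\cdot)=2(a+b)=u_1$. Thus $u$ solves \eqref{wave}.

\textit{Uniqueness.} This is the usual energy argument. Let $\tilde g$ be a smooth solution on $[0,T)\times\mathbb{R}^2$, with scalar curvature $\tilde R$. At each point of the plane, $\tilde g_{12}$ and $\tilde g_{11}-\tilde g_{22}$ solve $f''=-\tilde Rf$ with zero data. Hence $\tilde g_{ij}=e^{\psi}\delta_{ij}$ for some $\psi(t,x,y)$. Both $\psi$ and $\phi=\ln u$ solve $\phi_{tt}+\phi_t^2=e^{-\phi}\triangle\phi$, so $z=\psi-\phi$ has zero data and
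\[
z_{tt}-u^{-1}\triangle z=(e^{-\psi}-e^{-\phi})\triangle\psi-(\psi_t+\phi_t)z_t.
\]
Put $\eta=z^2+z_t^2+u^{-1}|\nabla z|^2$ and $F=2u^{-1}z_t\nabla z$. Then $|F|\leqslant\eta/\sqrt m$, and on each compact set $\eta_t-\operatorname{div}F\leqslant C\eta$ for some $C$. Let $E(t)$ be the integral of $\eta$ over the disc of radius $\ell-t/\sqrt m$ about the origin. By the divergence theorem, $E'\leqslant CE$ on compact time intervals on which this radius is positive. Since $E(0)=0$ and $\ell$ is arbitrary, $z\equiv0$. $\quad\blacksquare$

\section{Bound and decay of the curvature --- Proof of Theorem 1.2}

By \eqref{wave} we have $R=-u_{tt}/u$, so we bound $|u_{tt}|$ from above and $u$ from below. Put
\[
P=D_+u,\qquad Q=D_-u,\qquad S=D_-P,\qquad Y=D_+P.
\]
Since $D_++D_-=2\partial_t$,
\begin{equation}\label{utt}
4u_{tt}=Y+S+D_-Q+D_+Q.
\end{equation}
The reflection $x\mapsto-x$ exchanges $D_+$ with $D_-$ and $P$ with $Q$. Hence it is enough to estimate $S$ and $Y$. The first identity below also appears in \cite[(3.36)]{klx}.

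\begin{Lemma}
We have
\begin{equation}\label{ode}
D_-P=\frac{P}{4u}(Q-P),\qquad D_-Y=\frac{3P}{4u}(-S-Y).\quad\square
\end{equation}
\end{Lemma}

\noindent\textbf{Proof.} Let $c=u^{-1/2}$. Then $cu_x=\frac12(P-Q)$, $D_+c=-cP/(2u)$ and $D_-c=-cQ/(2u)$. By \eqref{wave},
\[
D_-P=(u_{tt}-c^2u_{xx})+u_xD_-c=-\frac{(P-Q)^2}{4u}-\frac{Q(P-Q)}{4u},
\]
which is the first identity. Together with its reflection it gives $PD_+Q=-QS$. Applying $D_+$ to $4uS=P(Q-P)$, we therefore get
\[
4uD_+S=(Q-2P)Y-(Q+4P)S.
\]
Also $D_-D_+-D_+D_-=(D_-c+D_+c)\partial_x=-\frac{P+Q}{4u}(D_+-D_-)$. Applied to $P$, this yields
\[
4uD_-Y=4uD_+S-(P+Q)(Y-S)=-3P(Y+S).\quad\blacksquare
\]

By \eqref{D}, the curves $\alpha=\text{const}$, parametrized by $t$, are the integral curves of $D_-$. Along them both equations \eqref{ode} have the form $f'=\kappa(G-f)$, with solution
\begin{equation}\label{mean}
f(t)=e^{-I(0)}f(0)+\int_0^t\kappa(\tau)e^{-I(\tau)}G(\tau)\,d\tau,\qquad I(\tau)=\int_\tau^t\kappa.
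\end{equation}
If $\kappa\geqslant0$, this is a weighted mean of $f(0)$ and the values of $G$ on $[0,t]$, in which $f(0)$ has positive weight.

\vskip 3mm

\noindent\textbf{Proof of Theorem 1.2.} Let $\Lambda=4\max\{\sup a,\sup b\}$. By \eqref{D}, $P=2\rho a(\alpha)/t_\alpha$ and $Q=-2\rho b(\beta)/t_\beta$. By \eqref{dt}, both $2t_\alpha$ and $-2t_\beta$ are at least $(mu)^{1/4}$. Hence
\[
0\leqslant P,Q\leqslant\Lambda\Big(\frac um\Big)^{1/4},\qquad |S|=\frac{P|Q-P|}{4u}\leqslant\frac{\Lambda^2}{4m}.
\]
At $t=0$ we have $P=4a$, so that
\begin{equation}\label{Y0}
Y(0,x)=S(0,x)+8a'(x)/\rho_0(x).
\end{equation}
This is bounded in terms of $m$, $\|u_0\|_{C^2}$ and $\|u_1\|_{C^1}$. By \eqref{ode} and \eqref{mean}, $|Y|\leqslant\max\{\sup|Y(0,\cdot)|,\sup|S|\}$. Now \eqref{utt} gives
\[
|R|\leqslant C/u,
\]
with $C$ depending on the same three quantities. Since $u\geqslant m$, part (I) follows.

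Suppose now that $u_1\geqslant\varepsilon$. Averaging \eqref{rho} at $s=\alpha$ and $s=\beta$ gives d'Alembert's formula
\[
\rho=\frac{\rho_0(\alpha)+\rho_0(\beta)}2+\frac14\int_\beta^\alpha u_1\;\geqslant\;\sqrt m+\frac\varepsilon4(\alpha-\beta).
\]
In the notation of Lemma 2.1, $|w|\leqslant2$ implies $|h|\leqslant\frac12(|L|+|N|)\leqslant r+U+V$. So $t\leqslant\frac12\rho(\alpha-\beta)$ by \eqref{t}. Multiplying the last display by $\rho$, we obtain $u\geqslant m+\varepsilon t/2$, and part (II) follows. $\quad\blacksquare$

\section{The optimal rate of decay --- Proof of Theorem 1.3}

Assume \eqref{strict}, so that $\varepsilon\leqslant P,Q\leqslant\Lambda$ at $t=0$. These bounds persist. This was shown in \cite[(3.38)]{klx} by a general maximum principle, and it also follows directly from \eqref{mean}.

\begin{Lemma}
For all $t\geqslant0$ we have $\varepsilon\leqslant P,Q\leqslant\Lambda$, and hence $u_0+\varepsilon t\leqslant u\leqslant u_0+\Lambda t$. $\quad\square$
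\end{Lemma}

\noindent\textbf{Proof.} Let $\mu$ be the maximum of $\max\{P,Q\}$ on a triangle $\{\beta_0\leqslant\beta\leqslant\alpha\leqslant\alpha_0\}$. By symmetry we may suppose that $P$ attains it. The first equation in \eqref{ode} and \eqref{mean} give $\mu\leqslant\vartheta\Lambda+(1-\vartheta)\mu$ for some $\vartheta\in(0,1]$, so $\mu\leqslant\Lambda$. The minimum is treated in the same way. The bounds on $u$ follow from $2u_t=P+Q$. $\quad\blacksquare$

\vskip 3mm

\noindent\textbf{Proof of Theorem 1.3.} The first equation in \eqref{ode} gives $D_-\ln(u^{3/4}P^{-3})=3P/(4u)$. So $u^{3/4}P^{-3}$ is an integrating factor for the second, and $W=u^{3/4}P^{-3}Y$ satisfies
\[
D_-W=\frac{3(P-Q)}{16P\,u^{5/4}}.
\]
By Lemma 4.1, along each curve $\alpha=\text{const}$,
\begin{equation}\label{W}
|W(t)-W(0)|\leqslant\frac{3(\Lambda-\varepsilon)}{16\varepsilon}\int_0^\infty\frac{d\tau}{(m+\varepsilon\tau)^{5/4}}=\frac{3(\Lambda-\varepsilon)}{4\varepsilon^2m^{1/4}}.
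\end{equation}
Thus $|Y|\leqslant Cu^{-3/4}$, where $C$ now depends on $\varepsilon$ as well, while $|S|\leqslant\Lambda^2/(4u)$. By \eqref{utt}, with a larger $C$,
\[
|R|\leqslant Cu^{-7/4}\leqslant C(m+\varepsilon t)^{-7/4}.
\]

To see that the exponent is optimal, take $u_0\equiv1$ and a smooth $u_1$ such that $1\leqslant u_1\leqslant2$, $u_1'$ has compact support and $u_1'(0)=32$. With $m=\varepsilon=1$ and $\Lambda\leqslant2$, the right side of \eqref{W} is at most $3/4$. At $t=0$ we have $P=Q$, so \eqref{Y0} and its reflection give $Y=2u_1'$ and $D_-Q=-2u_1'$ there. Along the curve $\alpha=0$ it follows that
\[
u^{3/4}Y=P^3W\geqslant\frac{64}{8}-\frac34=\frac{29}4.
\]
For large $t$, the coordinate $\beta$ of a point on this curve lies outside the support of $u_1'$. The reflection of \eqref{W} then gives $u^{3/4}|D_-Q|\leqslant\frac34Q^3\leqslant6$. Finally, $|S+D_+Q|=(P-Q)^2/(4u)\leqslant\frac14u^{-3/4}$. By \eqref{utt},
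\[
4u^{3/4}u_{tt}\geqslant\frac{29}4-6-\frac14=1.
\]
Hence $|R|\geqslant\frac14u^{-7/4}\geqslant\frac14(1+2t)^{-7/4}$ on this curve for all large $t$. $\quad\blacksquare$

\end{document}
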